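\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\steps}{\twoheadrightarrow}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\DCR}{\mathit{DCR}}

\begin{document}

\title[Decreasing Diagrams with Two Labels]{Decreasing Diagrams with Two Labels\\ via Irreversible Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decreasing diagrams establish confluence by means of a labelling of the rewrite steps. Endrullis, Klop and Overbeek proved that two labels are enough for all abstract rewrite systems with the cofinality property, and hence for all countable confluent systems. The known argument has two stages: it removes the loops from a cofinal reduction, and then attaches the other objects to the result.

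We give a proof with one stage. Of an arbitrary cofinal reduction we keep only the steps that cannot be undone, and we send each object along a shortest reduction to the earliest such step that it can reach. No loops have to be removed, and the same rule serves the objects on and off the reduction.
\end{abstract}

\maketitle

\section{Introduction}

A rewrite relation is \emph{confluent} if any two reducts of an object have a common reduct. Van Oostrom's decreasing diagrams technique~\cite{vO94a} derives this global property from a local one. The steps receive labels from a well-founded order, and every two diverging steps must be joinable by reductions whose labels are suitably bounded by theirs. With the natural numbers as labels, the technique applies to every system with the \emph{cofinality property} ($\CP$), see~\cite{vO94b,Ter03}. This class includes all countable confluent systems~\cite{Klo80}.

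Endrullis, Klop and Overbeek~\cite{EKO18,EKO20} discovered that the labels $0<1$ are enough. Writing $\DCR_2$ for the existence of a decreasing labelling with these labels, their main theorem is
\begin{equation}\label{eq:main}
  \CP \implies \DCR_2 .
\end{equation}
Hirokawa, Nagele, van Oostrom and Oyamaguchi~\cite[Lemma~1]{HNOO19} restated the countable case as the existence of a spanning forest. Ivanov~\cite{Iva25} showed that confluent systems of cardinality $\aleph_1$ need at most three labels, and may need three. Recently Endrullis, Ivanov and van Raamsdonk~\cite{EIR26} proved that three labels are enough for every confluent system. The two-label theorem is one case of their argument, and their account of it is the most compact one that we know.

The proofs of~\eqref{eq:main} in~\cite[Section~4]{EKO20} and~\cite[Section~3.1]{EIR26} follow the same plan within each connected component.
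\begin{enumerate}
  \item A cofinal reduction is replaced by an acyclic one, the \emph{main road}. In~\cite{EKO20} this stage is left to the reader. In~\cite{EIR26} it is carried out: unless some object recurs infinitely often, one recursively jumps to the last occurrence of the current object. The outcome must then be seen to be acyclic and still cofinal.
  \item The steps of the main road get label $0$, and so does, for each object off the road, the first step of a shortest reduction to the road.
\end{enumerate}
The first stage cannot just be skipped, see Example~\ref{ex:ladder}. This suggests a question: \emph{can a labelling be read off from a cofinal reduction as it is given, loops included?}

\subsection*{Contribution and outline}

We show that it can, and obtain a shorter route to~\eqref{eq:main}. The observation is that an \emph{irreversible} step, one whose target does not reduce back to its source, lies on no loop. We use the irreversible steps of the given reduction as targets, and rank each object by the earliest target it can reach and its distance to that target. This rank determines the labelling. The recursion of the first stage and its verification disappear, as does the separate treatment of objects on and off the road.

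The earlier proof is itself short, and the saving is this one stage. If the hypothesis supplied an acyclic cofinal reduction, there would be nothing to gain. We take from~\cite{EKO20} the plan of giving each object at most one $0$-step, the use of shortest reductions, and the final inspection of peaks. Choosing these steps without a tie-breaking order follows~\cite{EIR26}. Reductions that leave a set of objects for good appear, for a different purpose, as the \emph{escapes} of~\cite{Iva25,EIR26}. We have not seen irreversible steps used to prove~\eqref{eq:main}.

Section~\ref{sec:prelims} contains the definitions and the standard passage to components. Section~\ref{sec:two} contains the proof, which relies on no cited result.

\section{Preliminaries}\label{sec:prelims}

An \emph{abstract rewrite system (ARS)} is a non-empty set $A$ of objects with a relation ${\to}\subseteq A\times A$. We write $\to^k$ for the $k$-fold composition of $\to$, $\to^{\equiv}$ for its reflexive closure, and $\steps$ for its reflexive transitive closure. If $a\steps b$, then $a$ \emph{reduces to} $b$, and $b$ is a \emph{reduct} of $a$. A \emph{reduction} is a finite or infinite sequence $m_0\to m_1\to\cdots$, possibly without any step. The \emph{components} of an ARS are the classes of the equivalence relation generated by $\to$. A relation is \emph{deterministic} if every object has at most one successor.

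\begin{definition}[Cofinality]
A set of objects, or a reduction, is \emph{cofinal} for $B\subseteq A$ if every object of $B$ reduces to one of its objects. An ARS has the \emph{cofinality property} if every object $a$ starts a reduction that is cofinal for the set of reducts of $a$.
\end{definition}

\begin{definition}[Decreasing Church--Rosser with two labels]\label{def:dcr}
An ARS is $\DCR_2$ if ${\to}={\to_0}\cup{\to_1}$ for relations $\to_0,\to_1$ such that, for every \emph{peak} consisting of steps $a\to_\alpha b$ and $a\to_\beta c$, there is an object $d$ with
\[
  b \steps_{<\alpha}\cdot\to_\beta^{\equiv}\cdot\steps_{<\max(\alpha,\beta)} d
  \qquad\text{and}\qquad
  c \steps_{<\beta}\cdot\to_\alpha^{\equiv}\cdot\steps_{<\max(\alpha,\beta)} d .
\]
Here $\to_{<\gamma}$ is the union of the relations $\to_\delta$ with $\delta<\gamma$.
\end{definition}

The following fact is well known, and the earlier proofs use it too.

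\begin{lemma}\label{lem:component}
In an ARS with the cofinality property, every component contains a reduction that is cofinal for it.
\end{lemma}

\begin{proof}
Take an object $x$ of the component and a reduction $M$ from $x$ that is cofinal for the reducts of $x$. Let $B$ be the set of objects that reduce to an object of $M$. Since $x\in B$, it suffices to show that $a\in B\iff b\in B$ for every step $a\to b$. The implication from right to left is clear. Conversely, let $a\steps m$ with $m$ on $M$. Both $b$ and $m$ reduce to objects on a cofinal reduction from $a$, so they have a common reduct $d$. As $d$ is a reduct of $x$, we have $d\in B$, and so $b\in B$.
\end{proof}

\section{Two Labels from Irreversible Steps}\label{sec:two}

Let $(A,\to)$ be an ARS with a reduction $M: m_0\to m_1\to\cdots$ that is cofinal for $A$. It may be finite or infinite, and it may repeat objects. Call a step $g\to h$ \emph{irreversible} if $h$ does not reduce to $g$, and let
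\[
  g_0\to h_0,\quad g_1\to h_1,\quad g_2\to h_2,\quad\ldots
\]
be the irreversible steps of $M$, in order of occurrence. If their number is a finite $N$, we add a last object $g_N$, namely $h_{N-1}$, or $m_0$ if $N=0$. All later objects of $M$ reduce back to $g_N$, because the later steps are reversible. In either case every object of $M$, and hence every object of $A$, reduces to some $g_n$.

\begin{definition}[Rank and $0$-steps]\label{def:rank}
The \emph{rank} of $a\in A$ is the lexicographically least pair $(n,k)$ with $a\to^k g_n$. An object $a$ of rank $(n,k)$ gets at most one step $a\to_0 b$, as follows.
\begin{enumerate}
  \item If $k>0$, choose any $b$ with $a\to b\to^{k-1}g_n$.
  \item If $k=0$, so that $a=g_n$, take $b=h_n$. (The last object $g_N$, if there is one, gets no step.)
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:join}
Any two objects of $A$ have a common $\to_0$-reduct.
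\end{lemma}

\begin{proof}
In case (1), $b$ has rank $(n,k-1)$, since a smaller rank for $b$ would give a smaller rank for $a$. In case (2), $b=h_n$ reduces to $g_{n+1}$ along $M$. It reduces to no $g_i$ with $i\le n$, since $g_i\steps g_n$ and $g_n\to h_n$ is irreversible. So $b$ has rank $(n+1,k')$ for some $k'$.

Thus the $0$-steps lead from an object of rank $(n,k)$ to $g_n$, and from there through every later $g_i$ in turn. In particular, objects of ranks $(n,k)$ and $(n',k')$ both $\to_0$-reduce to $g_{\max(n,n')}$.
\end{proof}

\begin{theorem}[Endrullis, Klop and Overbeek~\cite{EKO20}]\label{thm:main}
Every ARS with the cofinality property is $\DCR_2$. Moreover, the labelling can be chosen such that $\to_0$ is deterministic and every peak can be joined using $0$-steps only.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:component} we can choose a cofinal reduction in each component and apply Definition~\ref{def:rank} there. This gives a deterministic relation ${\to_0}\subseteq{\to}$. Give all other steps label $1$.

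Consider a peak $a\to_\alpha b$, $a\to_\beta c$. If $\alpha=\beta=0$, then $b=c$, and empty reductions join the peak. Otherwise $\to_{<\max(\alpha,\beta)}$ is $\to_0$, and Lemma~\ref{lem:join} gives an object $d$ with $b\steps_0 d$ and $c\steps_0 d$. These reductions have the shape required by Definition~\ref{def:dcr}, with the first two parts empty.
\end{proof}

The proof uses the axiom of choice, to pick one reduction per component and one step per object. Any choice works.

For completeness we derive the countable case, in the more general form due to Ivanov~\cite{Iva25}. The derivation is Klop's argument~\cite{Klo80}.

\begin{corollary}
A confluent ARS is $\DCR_2$ if each of its components has a countable cofinal subset. In particular, every countable confluent ARS is $\DCR_2$.
\end{corollary}

\begin{proof}
By confluence, having a common reduct is a transitive relation, so it holds between any two objects of a component. Given an object $t_0$, let $c_0,c_1,\ldots$ enumerate a cofinal subset of its component, with repetitions allowed. Let $t_{n+1}$ be a common reduct of $t_n$ and $c_n$. Then $t_0\steps t_1\steps\cdots$ is a cofinal reduction from $t_0$, and Theorem~\ref{thm:main} applies.
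\end{proof}

\begin{example}\label{ex:ladder}
Figure~\ref{fig:ladder} shows the ARS with steps $x_n\to y_n$, $y_n\to x_n$, $x_n\to x_{n+1}$ and $y_n\to y_{n+1}$ for $n\ge 0$. Take the cofinal reduction
\[
  M:\quad x_0\to y_0\to x_0\to x_1\to y_1\to x_1\to x_2\to\cdots .
\]
The earlier labelling, applied to $M$ with its loops, would give label $0$ to exactly the steps of $M$. It would not be decreasing, since the peak $x_0\to_0 y_0$, $x_0\to_0 x_1$ cannot be joined with at most one $0$-step on each side.

Definition~\ref{def:rank} applies to $M$ as it stands. The irreversible steps of $M$ are $x_n\to x_{n+1}$, so $x_n$ has rank $(n,0)$ and $y_n$ has rank $(n,1)$. The $0$-steps are $y_n\to x_n$ and $x_n\to x_{n+1}$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,x=20mm,y=15mm]
  \foreach \i in {0,...,3} {
    \node (x\i) at (\i,0) {$x_{\i}$};
    \node (y\i) at (\i,1) {$y_{\i}$};
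    \draw[->,very thick] (y\i) to[bend left=20] (x\i);
    \draw[->,dashed] (x\i) to[bend left=20] (y\i);
  }
  \node (x4) at (4,0) {$\cdots$};
  \node (y4) at (4,1) {$\cdots$};
  \foreach \i/\j in {0/1,1/2,2/3,3/4} {
    \draw[->,very thick] (x\i) -- (x\j);
    \draw[->,dashed] (y\i) -- (y\j);
  }
\end{tikzpicture}
\caption{The labelling of Example~\ref{ex:ladder}. Thick steps have label $0$ and dashed steps have label $1$.}
\label{fig:ladder}
\end{figure}

\begin{remark}\label{rem:road}
The proof of Lemma~\ref{lem:join} shows that no rank occurs twice along a $\to_0$-reduction. So $\to_0$ is acyclic, and it is a spanning forest in the sense of~\cite{HNOO19}. It is also an abstract counterpart of the one-step Church--Rosser strategies of Bergstra and Klop~\cite{BK79}. Every maximal $\to_0$-reduction is acyclic and cofinal for its component.
\end{remark}

\section{Conclusion}

The two-label theorem follows from a single rule: head for the earliest irreversible step of a cofinal reduction that is still within reach, and take it. The acyclic main road, which the earlier proofs must construct before they can label any step, is now a by-product of the labelling (Remark~\ref{rem:road}).

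The rule depends on the targets being arranged in one sequence. It therefore says nothing about confluent systems without the cofinality property, where a third label can be necessary~\cite{Iva25}. We leave open whether a rank of a similar kind can shorten the proof of the three-label theorem of~\cite{EIR26}.

\begin{thebibliography}{HNOO19}

\bibitem[BK79]{BK79}
J.~A. Bergstra and J.~W. Klop.
Church--Rosser strategies in the lambda calculus.
\emph{Theoretical Computer Science}, 9(1):27--38, 1979.

\bibitem[EIR26]{EIR26}
J.~Endrullis, I.~Ivanov, and F.~van Raamsdonk.
Decreasing diagrams are complete for confluence.
arXiv:2610.06368, 2026.

\bibitem[EKO18]{EKO18}
J.~Endrullis, J.~W. Klop, and R.~Overbeek.
Decreasing diagrams with two labels are complete for confluence of countable systems.
In \emph{Proc.\ FSCD 2018}, LIPIcs 108, article 14, 2018.

\bibitem[EKO20]{EKO20}
J.~Endrullis, J.~W. Klop, and R.~Overbeek.
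Decreasing diagrams for confluence and commutation.
\emph{Logical Methods in Computer Science}, 16(1):23:1--23:25, 2020. arXiv:1901.10773.

\bibitem[HNOO19]{HNOO19}
N.~Hirokawa, J.~Nagele, V.~van Oostrom, and M.~Oyamaguchi.
Confluence by critical pair analysis revisited.
In \emph{Proc.\ CADE-27}, 2019. Extended version: arXiv:1905.11733.

\bibitem[Iva25]{Iva25}
I.~Ivanov.
Completeness of the decreasing diagrams method for proving confluence of rewriting systems of the least uncountable cardinality.
In \emph{Proc.\ FSCD 2025}, LIPIcs 337, article 25, 2025.

\bibitem[Klo80]{Klo80}
J.~W. Klop.
\emph{Combinatory Reduction Systems}.
Mathematical Centre Tracts 127, Mathematisch Centrum, Amsterdam, 1980.

\bibitem[Ter03]{Ter03}
Terese.
\emph{Term Rewriting Systems}.
Cambridge University Press, 2003.

\bibitem[vO94a]{vO94a}
V.~van Oostrom.
Confluence by decreasing diagrams.
\emph{Theoretical Computer Science}, 126(2):259--280, 1994.

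\bibitem[vO94b]{vO94b}
V.~van Oostrom.
\emph{Confluence for Abstract and Higher-Order Rewriting}.
PhD thesis, Vrije Universiteit Amsterdam, 1994.

\end{thebibliography}

\end{document}
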